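\documentclass[12pt]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Two-sided Bounds on the Aging Exponent in Diffusive Phase Separation: Role of the mean chemical potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exponent $\lambda$ that governs the decay of the two-time autocorrelation in diffusive phase separation is studied analytically. From the conservation law and standard scaling hypotheses, we bound $\lambda$ on both sides in terms of the two-time correlation of the chemical potential. If the self-similar state is linearly stable, and the correlation of the mean chemical potential does not change sign, then $d+2\le\lambda\le d+4$ in $d$ dimensions. This raises the Yeung-Rao-Desai bound by $d/2$ and adds an upper bound. Solvable examples show that, under these hypotheses, the interval cannot be narrowed and neither condition can be dropped. The simulation estimates $\lambda\simeq3.6$ ($d=2$) and $7.5$ ($d=3$) can be asymptotic only if the former state is unstable and the latter obeys an exact cancellation. For the Cahn-Hilliard equation at fixed waiting time, an equal-time scaling estimate alone excludes both values.
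\end{abstract}

\maketitle

\section{Introduction}

A binary mixture quenched below its critical temperature separates into growing domains, and its relaxation slows down as it gets older \cite{Bray,Zannetti}. This aging is measured by the correlation function
\begin{equation}
C(\vec r;t,t_w)=\langle\psi(\vec r,t)\psi(\vec 0,t_w)\rangle-\langle\psi\rangle^2 ,
\end{equation}
where $\psi$ is the local composition and $t_w\le t$ is the waiting time. Its value at $\vec r=0$, the autocorrelation, is expected to decay as
\begin{equation}\label{power}
C(t,t_w)\sim x^{-\lambda};\quad x=\ell/\ell_w ,
\end{equation}
with $\ell$ and $\ell_w$ the domain sizes at the two times.

For a nonconserved order parameter, Fisher and Huse \cite{FH} argued that $d/2\le\lambda\le d$. For a conserved one, Yeung, Rao and Desai (YRD) \cite{YRD} obtained
\begin{equation}\label{yrd}
\lambda\ge\frac{d+\beta}{2},
\end{equation}
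where the structure factor at $t_w$ behaves as $k^\beta$ at small $k$. In the scaling regime $\beta=4$ for $d\ge2$ \cite{Yeung,Furukawa}. YRD also looked for an upper bound and reported that they had no useful one. We know of no later improvement on either side.

The standard models are the Ising model with Kawasaki exchange dynamics and the Cahn-Hilliard (CH) equation
\begin{equation}\label{ch}
\frac{\partial\psi}{\partial t}=\nabla^2\mu;\quad \mu=\psi^3-\psi-\nabla^2\psi ,
\end{equation}
in which $\mu$ is the chemical potential. Midya, Majumder and Das (MMD) \cite{MMD} simulated both. They found $\lambda\simeq3.6$ in $d=2$ and $\simeq7.5$ in $d=3$, within $5\%$, and described their data by the empirical form
\begin{equation}\label{emp}
C(t,t_w)=C_0\,e^{-A_c/x}\,x^{-\lambda}.
\end{equation}
M\"uller et al.\ \cite{Muller} later obtained $\lambda=3.500(26)$ for the $d=2$ Ising model, whereas earlier CH simulations in that dimension had given about $4$ \cite{YRD} and $4.47$ \cite{Brown}. Theoretical proposals differ more widely. An approximate theory of Mazenko \cite{Mazenko} saturates Eq.~(\ref{yrd}). Sire \cite{Sire} suggested $\lambda=d+4$, by extending a heuristic argument for quenches to the critical point.

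In this paper, we derive two-sided bounds that relate $\lambda$ to the fate of small perturbations of the self-similar state. Under two conditions on these perturbations, stated below, they give
\begin{equation}\label{window}
d+2\le\lambda\le d+4 .
\end{equation}
The lower limits are $4$ and $5$ in $d=2$ and $3$, in place of $3$ and $3.5$. The upper limits are $6$ and $7$. We also obtain a scaling relation that contains the values of Mazenko and Sire as its two extremes, a bound at fixed $t_w$, and a constraint on Eq.~(\ref{emp}). Like Eq.~(\ref{yrd}), these results rest on hypotheses that have not been proved for the microscopic models. No simulations are reported.

\section{Methods}

Except where stated, we work in the scaling limit, $t_w\to\infty$ at fixed $x$, in $d\ge2$. Interfaces are then sharp, and both models are expected to obey $\partial_t\psi=\nabla^2\mu$ without noise \cite{Bray}. We choose units with $\ell=t^{1/3}$ and subtract the mean values from $\psi$ and $\mu$. The statistics are invariant under translations and inversion. A hat denotes the spatial Fourier transform, and $c$ denotes positive constants independent of $x$. With
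\begin{equation}
\Gamma(\vec r;t,t')=\langle\mu(\vec r,t)\mu(\vec 0,t')\rangle ,
\end{equation}
the scaling hypotheses are the following.

(A) The equation $\partial_t\psi=\nabla^2\mu$ holds in the sense of distributions. All covariances are invariant under $\vec r\to b\vec r$, $t\to b^3t$, $\mu\to\mu/b$. The field $\psi$ has finite variance, and its equal-time correlation vanishes at large distance.

(B) There is no correlation length beyond the domain size. For some $\kappa>0$ and all $t\ge t'$,
\begin{equation}\label{cluster}
|\Gamma(\vec r;t,t')|\le \frac{c}{\ell\ell'}\,e^{-\kappa r/\ell}.
\end{equation}

(C) Eq.~(\ref{power}) holds in its usual spatial form. That is, $x^\lambda C(\vec\rho\,\ell;t,t_w)$ is bounded uniformly in $\vec\rho$ and $x$, and tends for $x\to\infty$ to a continuous function $h(\vec\rho)$ with $h(0)\ne0$.

By (A), for $t\ge t'$ we can write
\begin{equation}\label{gdef}
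\hat\Gamma(\vec k;t,t')=\frac{\ell'^{\,d-1}}{\ell}\,g(\vec k\ell,y);\quad y=\ell/\ell' .
\end{equation}
The real function $g$ is a linear response. Suppose that the configurations at time $t'$ are reweighted by
\begin{equation}\label{tilt}
\exp\Big[\epsilon\,\ell'^{\,1-d}\int\mu(\vec r,t')\cos(\vec k\cdot\vec r)\,d\vec r\Big],
\end{equation}
and then evolve as usual. To first order in $\epsilon$, the change of any later average is its covariance with the exponent in Eq.~(\ref{tilt}). The dimensionless one-time quantity $\ell\langle\mu(\vec0,t)\rangle$ therefore changes by $\epsilon\,g(\vec k\ell,y)$.

At $\vec k=0$ the reweighting leaves the composition unchanged, as follows from Eq.~(\ref{phi}) below. Since $\mu$ is proportional to the curvature on an interface, it favors interfaces that curve around one of the two phases. We write $g_0(y)=g(0,y)$ and define the growth exponent
\begin{equation}\label{theta}
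\theta=\limsup_{y\to\infty}\frac{\ln\sup_{\vec q}|g(\vec q,y)|}{\ln y}.
\end{equation}
The two conditions needed for Eq.~(\ref{window}) can now be stated.

(S) The scaling state is linearly stable against the perturbations (\ref{tilt}), in the weak sense that $\theta\le0$.

(P) A uniform perturbation does not reverse its sign: $g_0\ge0$, and $g_0$ is not zero almost everywhere.

We assume (A)--(C) throughout the discussion of the scaling limit, and say explicitly where (S) or (P) is used.

\section{Results}

We start from the time-integrated chemical potential, which also underlies Furukawa's derivation of $\beta=4$ \cite{Furukawa,Bray}. The integral $\Phi(\vec r,t)=\int_0^t\mu(\vec r,t')\,dt'$ converges in mean square, because $\langle\mu^2\rangle^{1/2}\le c\,t^{-1/3}$. By (A), the average of $\psi(t_0)$ against any fixed test function tends to zero in mean square as $t_0\to0$. Integrating the conservation law from $t_0$ to $t$ and taking this limit gives
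\begin{equation}\label{phi}
\psi=\nabla^2\Phi;\quad C=\nabla^4D;\quad
D(\vec r)=\int_0^t\!dt'\!\int_0^{t_w}\!dt''\,\Gamma(\vec r;t',t'').
\end{equation}
We set $\ell_w=1$, so that $\ell=x$. Eq.~(\ref{cluster}) then implies
\begin{equation}\label{tail}
|D(\vec r)|\le c\,x^2e^{-\kappa r/x}.
\end{equation}
Substituting $t'=a^3$ and $t''=b^3$, and using Eq.~(\ref{gdef}), we find
\begin{equation}\label{Dk}
\hat D(\vec k,x)=\hat D(\vec k,1)+9\int_1^x\!da\,a\int_0^1\!db\,b^{d+1}g(\vec ka,a/b),
\end{equation}
where $\hat D(\vec k,1)$ is bounded. Eq.~(\ref{cluster}) also gives $\hat\Gamma(\vec k;t,t)\le c\,\ell^{d-2}$. The Cauchy-Schwarz inequality for the two Fourier modes in Eq.~(\ref{gdef}) thus yields
\begin{equation}\label{cs}
|g(\vec q,y)|\le c\,y^{d/2};\quad\theta\le d/2 .
\end{equation}

To obtain the lower bound, fix $\theta'$ with $\max(\theta,-2)<\theta'<d+2$. By Eqs.~(\ref{theta}) and (\ref{cs}), $|g|\le c\,y^{\theta'}$ for all $y\ge1$. The $b$ integral in Eq.~(\ref{Dk}) converges, and $|\hat D(\vec k,x)|\le c\,x^{2+\theta'}$ for all $\vec k$. Choose a smooth, even, compactly supported $\varphi$ with $\int\varphi h\neq0$. By Parseval's identity,
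\begin{equation}
\Big|\int\varphi(\vec\rho)\,C(\vec\rho x;t,t_w)\,d\vec\rho\,\Big|
=\Big|\int\frac{d\vec k}{(2\pi)^d}\,\hat\varphi(\vec kx)\,k^4\hat D(\vec k,x)\Big|
\le c\,x^{\theta'-d-2}.
\end{equation}
By (C) and dominated convergence, the left side is asymptotic to $x^{-\lambda}|\int\varphi h|$. Letting $\theta'$ decrease to $\max(\theta,-2)$, we conclude that
\begin{equation}\label{lower}
\lambda\ge\min(d+2-\theta,\;d+4).
\end{equation}
The YRD bound is the worst case of Eq.~(\ref{lower}), $\theta=d/2$, in which perturbations grow as fast as the Cauchy-Schwarz inequality allows. Under (S) we obtain $\lambda\ge d+2$.

For the upper bound we use $f(x)=\hat D(0,x)$. The substitution $y=a/b$ gives
\begin{align}
f(1)&=18\int_0^1\!da\,a^{d+3}\int_1^\infty\! y^{-d-3}g_0(y)\,dy,\nonumber\\
f(x)-f(1)&=9\int_1^x\!da\,a^{d+3}\int_a^\infty\! y^{-d-3}g_0(y)\,dy .
\end{align}
These integrals converge absolutely by Eq.~(\ref{cs}). Exchanging their order and adding, we get the exact formula
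\begin{equation}\label{f}
f(x)=\frac{9}{d+4}\int_1^\infty\frac{1+\min(x,y)^{d+4}}{y^{d+3}}\;g_0(y)\,dy .
\end{equation}
The equal-time structure factor is $f(1)\,\ell^{d+4}k^4$ at small $k$, so $\beta=4$ means $f(1)>0$.

Let $w(\vec r)$ be smooth, equal to $r^4/[8d(d+2)]$ for $r\le1$, and zero for $r\ge2$. Put $w_R(\vec r)=R^4w(\vec r/R)$. Then $\nabla^4w_R$ equals $1$ for $r\le R$ and is bounded uniformly in $R$. Since $C=\nabla^4D$,
\begin{equation}\label{sumrule}
f(x)=\int w_R\,C\,d\vec r+\int_{r>R}(1-\nabla^4w_R)\,D\,d\vec r .
\end{equation}
By (C), the first term is at most $cR^{d+4}x^{-\lambda}$ in modulus. By Eq.~(\ref{tail}), the second is at most $c\,x^{d+2}(R/x)^{d-1}e^{-\kappa R/x}$ for $R\ge x$. Choosing $R=(\lambda/\kappa)\,x\ln x$, we find for large $x$ that
\begin{equation}\label{fbound}
|f(x)|\le c\,x^{d+4-\lambda}(\ln x)^{d+4}.
\end{equation}
Hence
\begin{equation}\label{upper}
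\lambda\le d+4-\zeta;\quad \zeta=\limsup_{x\to\infty}\frac{\ln|f(x)|}{\ln x}.
\end{equation}
Under (P), Eq.~(\ref{f}) shows that $f(x)\ge f(1)>0$. Then $\zeta\ge0$ and $\lambda\le d+4$, which completes the derivation of Eq.~(\ref{window}). Condition (P) is more than is needed: it suffices that $f(x)$ does not tend to zero.

The two bounds can meet. Suppose that $g_0(y)\simeq g_\infty y^{\theta_0}$ for large $y$, with $g_\infty\neq0$. For $\theta_0>-2$, Eq.~(\ref{f}) gives
\begin{equation}
f(x)\simeq\frac{9g_\infty\,x^{2+\theta_0}}{(2+\theta_0)(d+2-\theta_0)} .
\end{equation}
For $\theta_0=-2$, $|f|$ grows logarithmically. For $\theta_0<-2$, $f$ tends to
\begin{equation}\label{finf}
f(\infty)=\frac{9}{d+4}\int_1^\infty\big(y+y^{-d-3}\big)\,g_0(y)\,dy ,
\end{equation}
which we take to be nonzero, as it is under (P). In all three cases $\zeta=\max(2+\theta_0,0)$. If modulated perturbations do not dominate, in the sense that $\theta\le\max(\theta_0,-2)$, Eqs.~(\ref{lower}) and (\ref{upper}) coincide and
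\begin{equation}\label{relation}
\lambda=\min(d+2-\theta_0,\;d+4).
\end{equation}
This is a counterpart, for conserved dynamics, of the relation between $\lambda$ and the initial growth of the magnetization in nonconserved dynamics \cite{FH,Janssen}. Mazenko's value corresponds to $\theta_0=d/2$, and Sire's to $\theta_0\le-2$.

There is a second route to Eq.~(\ref{relation}), which needs no information on modulated perturbations. Assume that the convergence in (C) is dominated by a function with finite fourth moment, and that $\int\rho^4h\ne0$. The latter says that the $k^4$ term survives in the asymptotic two-time structure factor. Taking $R\to\infty$ in Eq.~(\ref{sumrule}), we obtain
\begin{equation}
8d(d+2)\,f(x)=\int r^4C\,d\vec r\simeq x^{d+4-\lambda}\int\rho^4h(\vec\rho)\,d\vec\rho .
\end{equation}
Thus $\lambda=d+4-\zeta$ exactly.

Next we show that Eq.~(\ref{window}) is optimal under our hypotheses. Put $n=(d+4)/2$ and $W=\ell^2+\ell'^2$. For $p>0$, let $\Phi$ be the Gaussian field with two-time spectrum
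\begin{equation}\label{example}
\hat D(\vec k;t,t')=(\ell\ell')^{n+p}\,W^{-p}\,e^{-k^2W/2}.
\end{equation}
This is a valid covariance, because $W^{-p}\propto\int_0^\infty v^{p-1}e^{-vW}dv$ expresses it as a positive mixture of products $u(\ell)u(\ell')$. Define $\psi=\nabla^2\Phi$ and $\mu=\partial_t\Phi$. In real space, $D$ is a Gaussian function of $\vec r$ of width $\sqrt W$, and direct differentiation verifies (A)--(C), with
\begin{equation}
C(t,t_w)\propto\Big(\frac{x}{1+x^2}\Big)^{n+p};\quad\lambda=n+p .
\end{equation}
Each time derivative multiplies Eq.~(\ref{example}) by $1/t$ or $1/t'$, and by a factor bounded by a polynomial in $k^2W$. Hence $\theta\le d/2-p$. At $\vec k=0$, with $z=\ell^2/W\in[1/2,1)$,
\begin{equation}
9\,tt'\,\hat\Gamma/\hat D=(n+p-2pz)(n-p+2pz)+4pz(1-z).
\end{equation}
This is positive if $p\le n$, and changes sign if $p>n$.

For $d/2\le p\le n$, both (S) and (P) hold, and $\lambda$ takes every value in $[d+2,d+4]$. For $p<d/2$, (P) holds but $\lambda<d+2$. For $p>n$, (S) holds but $\lambda>d+4$. These fields do not solve the CH equation. They show that (A)--(C) alone allow every $\lambda>(d+4)/2$, so that some additional condition is necessary for any improvement of Eq.~(\ref{yrd}), on either side.

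We now compare with the simulations, without assuming (S) or (P). In $d=2$, the estimates of Refs.~\cite{YRD,Brown} are compatible with Eq.~(\ref{window}), while those of Refs.~\cite{MMD,Muller} lie below it. By Eq.~(\ref{lower}), an asymptotic value $\lambda=3.6$ requires $\theta\ge0.4$, and $\lambda=3.5$ requires $\theta\ge0.5$. Either would mean that the scaling state of the symmetric mixture is linearly unstable against perturbations that are odd under exchange of the two phases. We do not exclude this possibility. Indeed, initial fluctuations are amplified in a noiseless conserved model in $d=1$ \cite{MH}.

In $d=3$, the MMD value exceeds $d+4=7$ even at the lower end of its error bar. By Eq.~(\ref{fbound}), this requires $f(x)\to0$. Since $f(1)>0$, the function $g_0$ would have to change sign, and its positive and negative parts would have to cancel exactly in Eq.~(\ref{f}) as $x\to\infty$. We know of no symmetry that enforces such a cancellation.

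Simulations are run at finite $t_w$, and for that situation we can do without (A)--(C), (S) and (P). Consider Eq.~(\ref{ch}) on a periodic lattice of side $L$, with conserved thermal noise at temperature $T\ge0$. In terms of $\psi_{\vec k}=L^{-d/2}\sum_{\vec r}e^{-i\vec k\cdot\vec r}\psi(\vec r)$, it reads
\begin{equation}
d\psi_{\vec k}=-\omega_{\vec k}\,\mu_{\vec k}\,dt+\sqrt{2T\omega_{\vec k}}\;dB_{\vec k};\quad0\le\omega_{\vec k}\le k^2 ,
\end{equation}
where $\langle|B_{\vec k}(t)|^2\rangle=t$. The random initial state has $\langle|\psi_{\vec k}(0)|^2\rangle=\chi>0$ for $\vec k\ne0$. With $\ell=(1+t)^{1/3}$, we assume only that
\begin{equation}\label{equal}
\langle|\mu_{\vec k}(t)|^2\rangle\le c\,\ell^{d-2}
\end{equation}
for all $t$ and $\vec k\neq0$, uniformly in $L$. This is the equal-time estimate behind the $k^4$ law \cite{Yeung}.

Minkowski's inequality gives, for every $t'\le t$,
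\begin{equation}\label{incr}
\langle|\psi_{\vec k}(t')-\psi_{\vec k}(0)|^2\rangle^{1/2}\le c\,k^2\ell^{(d+4)/2}+\sqrt{2T}\,k\,\ell^{3/2}.
\end{equation}
Let $Q=c_1\ell^{-(d+4)/4}$, with $c_1$ small and at most $\pi$. The length $1/Q$ is the crossover length of Sire's argument \cite{Sire}. Since $(d+4)/4\ge3/2$, the right side of Eq.~(\ref{incr}) is at most $\sqrt\chi/4$ whenever all $|k_i|\le Q$. Expanding both factors about $\psi_{\vec k}(0)$, we find for these nonzero modes that
\begin{equation}
{\rm Re}\,\langle\psi_{\vec k}(t)\psi^*_{\vec k}(t_w)\rangle\ge\chi\Big(1-\frac12-\frac1{16}\Big)=\frac{7\chi}{16}.
\end{equation}
The mode $\vec k=0$ is conserved, so its contribution to $C$ is nonnegative.

Now average $C$ over $\vec r$ with the Fej\'er kernel $F$, whose transform is $\hat F=\prod_i\max(1-|k_i|/Q,0)$. By Poisson summation, $F\ge0$, $\sum_{\vec r}F=1$ and $L^{-d}\sum_{\vec k}\hat F\ge(Q/2\pi)^d$. Therefore
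\begin{equation}
\max_{\vec r}C\ge\sum_{\vec r}FC\ge\frac{7\chi}{16}\Big[\Big(\frac{Q}{2\pi}\Big)^d-L^{-d}\Big].
\end{equation}
For $L\to\infty$, and for every $t_w\le t$, this gives
\begin{equation}\label{floor}
\max_{\vec r}C(\vec r;t,t_w)\ge c\,\ell^{-\lambda_1};\quad\lambda_1=\frac{d(d+4)}{4}.
\end{equation}
Here $\lambda_1=3$ in $d=2$ and $21/4$ in $d=3$, both below the MMD values. At fixed $t_w$, a decay $\max_{\vec r}C\le c\,x^{-\lambda}$ with $\lambda>\lambda_1$ must thus end by the time $x$ is of order $\ell_w^{\lambda_1/(\lambda-\lambda_1)}$.

A crossover to $\ell^{-d}$ at fixed $t_w$ is expected \cite{MHL,MH,Sire}, but YRD objected that the usual argument applies scaling to the mode $\vec k=0$. Eq.~(\ref{floor}) is weaker than that expectation. However, its derivation applies no scaling to that mode and makes no two-time assumption. It extends to the Ising model if Eq.~(\ref{incr}) is assumed there.

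Finally, we examine Eq.~(\ref{emp}) as a candidate for the full scaling function of a symmetric mixture. Any three numbers $s_i=\pm1$ satisfy $1-s_1s_3\le(1-s_1s_2)+(1-s_2s_3)$, an inequality familiar from the theory of two-phase media \cite{Jiao}. Apply it to the phase at one point when $\ell=1$, $e^u$ and $e^{2u}$. If $G(u)$ is the autocorrelation at $x=e^u$, normalized to $G(0)=1$, scaling gives $1-G(2u)\le2[1-G(u)]$. For Eq.~(\ref{emp}),
\begin{equation}
G(u)=1-\alpha u+\tfrac12(\alpha^2-A_c)u^2+O(u^3);\quad\alpha=\lambda-A_c .
\end{equation}
As $u\to0$, the inequality requires $\alpha^2\ge A_c$, and $G\le1$ requires $\alpha\ge0$. Thus
\begin{equation}\label{binary}
\lambda\ge A_c+\sqrt{A_c}.
\end{equation}

The finite-size scaling analysis of MMD gave $(A_c,\lambda)=(2.25,3.47)$ in $d=2$ and $(5.1,7.30)$ in $d=3$. Eq.~(\ref{binary}) demands $\lambda\ge3.75$ and $7.36$, respectively. The first pair therefore cannot describe the scaling function down to $x=1$, although it may fit a finite range. The second pair fails only marginally. Both lie close to equality in Eq.~(\ref{binary}), where $\lambda=\alpha(1+\alpha)$ is fixed by the initial slope alone. This suggests, but does not prove, that the fitted exponents reflect the early decay.

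\section{Conclusions}

We have related the aging exponent of diffusive phase separation to the two-time correlation of the chemical potential. Under the scaling hypotheses (A)--(C), it obeys Eqs.~(\ref{lower}) and (\ref{upper}). If the scaling state is stable and uniform perturbations keep their sign, these give $4\le\lambda\le6$ in $d=2$ and $5\le\lambda\le7$ in $d=3$. The same conditions rule out a dependence $\lambda\simeq3.75(d-1)$, which MMD mentioned with caution. We have not proved the hypotheses or the two conditions for either model, and we have not computed $\theta_0$. An unconditional value of $\lambda$ thus remains open.

Both conditions can be tested for uniform perturbations with existing simulation codes. For $L\gg\ell$, the spatial mean $\bar\mu$ of the chemical potential has the covariance $L^{-d}\ell_w^{d-1}\ell^{-1}g_0(x)$ between times $t_w$ and $t$. If $\lambda=3.5$ in $d=2$ and Eq.~(\ref{relation}) applies, this covariance decays only as $x^{-1/2}$, far more slowly than the autocorrelation. If it stays positive in $d=3$, the asymptotic exponent there cannot exceed $7$.

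\begin{thebibliography}{99}
\bibitem{Bray} A.J. Bray, Adv. Phys. \textbf{43}, 357 (1994).
\bibitem{Zannetti} M. Zannetti, in \emph{Kinetics of Phase Transitions}, edited by S. Puri and V. Wadhawan (CRC Press, Boca Raton, 2009); arXiv:1412.4670.
\bibitem{FH} D.S. Fisher and D.A. Huse, Phys. Rev. B \textbf{38}, 373 (1988).
\bibitem{YRD} C. Yeung, M. Rao, and R.C. Desai, Phys. Rev. E \textbf{53}, 3073 (1996).
\bibitem{Yeung} C. Yeung, Phys. Rev. Lett. \textbf{61}, 1135 (1988).
\bibitem{Furukawa} H. Furukawa, Phys. Rev. Lett. \textbf{62}, 2567 (1989); J. Phys. Soc. Jpn. \textbf{58}, 216 (1989).
\bibitem{MMD} J. Midya, S. Majumder, and S.K. Das, Phys. Rev. E \textbf{92}, 022124 (2015). Numbers are quoted from the January 2015 preprint, arXiv:1501.03355.
\bibitem{Muller} F. M\"uller, H. Christiansen, and W. Janke, arXiv:2409.08050 (2024).
\bibitem{Brown} G. Brown, P.A. Rikvold, M. Sutton, and M. Grant, Phys. Rev. E \textbf{60}, 5151 (1999).
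\bibitem{Mazenko} G.F. Mazenko, Phys. Rev. E \textbf{62}, 5967 (2000); arXiv:cond-mat/0005030.
\bibitem{Sire} C. Sire, Phys. Rev. Lett. \textbf{93}, 130602 (2004).
\bibitem{Janssen} H.K. Janssen, B. Schaub, and B. Schmittmann, Z. Phys. B \textbf{73}, 539 (1989).
\bibitem{MH} S.N. Majumdar and D.A. Huse, Phys. Rev. E \textbf{52}, 270 (1995).
\bibitem{MHL} S.N. Majumdar, D.A. Huse, and B.D. Lubachevsky, Phys. Rev. Lett. \textbf{73}, 182 (1994).
\bibitem{Jiao} Y. Jiao, F.H. Stillinger, and S. Torquato, Phys. Rev. E \textbf{76}, 031110 (2007).
\end{thebibliography}

\end{document}
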